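# Carleman estimates across Lipschitz interfaces, and the sharp interface regularity for a fixed weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Cristo, Francini, Lin, Vessella and Wang proved a Carleman estimate for elliptic operators whose real symmetric Lipschitz coefficients jump across a $C^{1,1}$ interface. We prove a Carleman estimate across every Lipschitz graph, for arbitrary complex, non-symmetric, strongly elliptic Lipschitz coefficients. If the interface is of Besov class $B^1_{\infty,1}$, for instance $C^{1,\alpha}$ or $C^{1,\mathrm{Dini}}$, the weight has the classical form $e^{\tau\varphi}$ and gives Hölder propagation of smallness. The index $1$ is sharp. For $n\ge3$ and each $q>1$ there is a $C^1\cap B^1_{\infty,q}$ interface that no Hölder continuous weight of this form can cross, even for piecewise constant real coefficients.

## 1. Introduction

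Write $z=(x,y)\in\mathbb R^{n-1}\times\mathbb R$, $n\ge2$. Let $h$ be $L$-Lipschitz on $\mathbb R^{n-1}$, with $L>0$, and put
$$\Sigma=\{y=h(x)\},\qquad \Omega_\pm=\{\pm(y-h(x))>0\}.$$
Let $A_\pm:\mathbb R^n\to\mathbb C^{n\times n}$ satisfy
$$\operatorname{Re}(A_\pm\zeta\cdot\bar\zeta)\ge\lambda|\zeta|^2\quad(\zeta\in\mathbb C^n),\qquad |A_\pm|\le\lambda^{-1},\qquad|\nabla A_\pm|\le M.\tag{1.1}$$
The dot product is bilinear. Set $A=A_\pm$ on $\Omega_\pm$ and $Pu=\operatorname{div}(A\nabla u)$. We consider
$$Pu=f+\operatorname{div}F,\qquad u\in H^1,\quad f,F\in L^2.\tag{1.2}$$

### Known results

For smooth interfaces and piecewise smooth coefficients, Carleman estimates are due to Le Rousseau–Robbiano [2], Le Rousseau–Lerner [3] and Bellassoued–Le Rousseau [4]. The paper [1] treats real symmetric Lipschitz coefficients and $C^{1,1}$ interfaces. Francini, Vessella and Wang [5] extended it to complex symmetric coefficients with *small* imaginary part, again for $C^{1,1}$ interfaces. Hölder propagation of smallness was deduced in [6] for $C^2$ interfaces and in [7] for $C^{1,1}$ interfaces.

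To my knowledge these are the best results for general anisotropic jumps. The exception is propagation of smallness for real coefficients in the plane, where quasiconformal methods need no regularity. The proofs in [1, 5] flatten the interface, and they need $C^{1,1}$ to keep the coefficients Lipschitz.

### New results

For $0<t\le2$ let
$$\omega_h(t)=\frac1t\,\sup_{B}\ \inf_{\ell\text{ affine}}\ \sup_B|h-\ell|,\qquad [h]_q=\Big(\int_0^2\omega_h(t)^q\,\frac{dt}t\Big)^{1/q},$$
where $B$ runs over the balls of radius $t$ in $\{|x|<2\}$. Thus $[h]_q$ is a local $B^1_{\infty,q}$ seminorm, and locally
$$C^{1,1}\subset C^{1,\alpha}\subset C^{1,\mathrm{Dini}}\subset\{[h]_1<\infty\}\subset C^1 .$$
Put $m_h(t)=\int_0^2\omega_h(s)(s+t)^{-2}ds$, so that $\int_0^\infty m_h=[h]_1$.

Let $H(\cdot,t)$ be the mollification of $h$ at scale $t$ by a fixed smooth, even, nonnegative kernel supported in the unit ball. Define the regularized distance $\rho$ by $\rho=0$ on $\overline{\Omega}_-$ and
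$$y=\max(1,2L)\,\rho+H(x,\rho)\quad\text{on }\Omega_+.$$
Since $|\partial_tH|\le L$, the function $\rho$ is well defined and Lipschitz. On $\Omega_+$ it is smooth and comparable to $y-h(x)$.

**Theorem 1.** *There are $L_0\in(0,\frac12]$ and $C_1>0$, depending only on $n,\lambda,M$, with the following property. Let $L\le L_0$ and $h(0)=0$. Put*
$$\psi=y+\tfrac\beta2y^2-\tfrac12|x|^2,\qquad \Phi=\tau\psi+G(\rho),$$
*where either*

*(a) $[h]_1<\infty$ and $G(t)=K\tau\int_0^t\exp\big(C_1\int_0^sm_h\big)\,ds$, or*

*(b) $G(t)=K(\tau t)^{p}$ with $p=1+C_1L$.*

*There are $K,\beta_0,C$, depending only on $n,\lambda,M,L$ and, in case (a), on a bound for $[h]_1$, such that for $\beta\ge\beta_0$ and $\tau\ge C\beta$,*
$$\int\big(\tau+\tau^2\mathbf 1_{\{|y-h|<1/\tau\}}\big)\big(\tau^2|u|^2+|\nabla u|^2\big)e^{2\Phi}\le C\int\big(|f|^2+(\tau+G'(\rho))^2|F|^2\big)e^{2\Phi}\tag{1.3}$$
*whenever $u,f,F$ satisfy (1.2) and are supported in the ball $B_{1/(4\beta)}$.*

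In case (a) we have $\Phi=\tau\varphi$ with $\varphi$ Lipschitz and independent of $\tau$, and $G'\le C\tau$. The case $h=0$ gives the main theorem of [1], including its second-derivative terms, traces and nonzero jumps. It also removes the smallness assumption of [5]. Both facts are proved in Section 4. For a $C^1$ interface, the condition $L\le L_0$ always holds locally after an affine change of variables.

**Theorem 2.** *Let $L$ be arbitrary and let $U$ be a bounded open set. Let $\psi_0\in C^\infty(\mathbb R^n;\mathbb R)$ have no critical point in $\overline U$. There are $\beta,\gamma,p,C$ such that, with*
$$\psi=e^{\beta\psi_0},\qquad G(t)=\tau(\tau^\gamma t)^p,\qquad\Phi=\tau\psi+(G(\rho)-\tau)_+,$$
*estimate (1.3), without the indicator term, holds for $\tau\ge C$ and all $u,f,F$ supported in $U$ that satisfy (1.2).*

Let $Z_s=\{|x|<s,\ |y-h(x)|<s\}$.

**Corollary 3.** *Let $B\subset Z_2$ be a ball. Suppose $u\in H^1(Z_2)$ satisfies $|Pu|\le M(|u|+|\nabla u|)$, $\|u\|_{L^2(Z_2)}\le1$ and $\|u\|_{L^2(B)}\le\varepsilon<1$. Then*
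$$\|u\|_{L^2(Z_1)}\le C\exp\big(-c|\log\varepsilon|^{\vartheta}\big)$$
*with constants independent of $u$ and $\varepsilon$. One can take:*

1. *$\vartheta=1$ (Hölder propagation) if $[h]_1<\infty$;*
2. *any $\vartheta<1$ if $h\in C^1$;*
3. *some $\vartheta>0$ for every Lipschitz $h$.*

A weight $\varphi$ carries information from $\Omega_+$ to $\Omega_-$ through a ball when its maximum over the part of the ball in $\overline\Omega_-$ is not attained on the sphere. If $[h]_1<\infty$, Theorem 1(a) provides such weights (Section 5). The next theorem shows that $[h]_1$ cannot be replaced by any $[h]_q$ with $q>1$.

**Theorem 4.** *Let $n\ge3$, $1<q<\infty$, $A_-=I$ and $A_+=\operatorname{diag}(1,\dots,1,\frac1{100})$. There are functions $h\in C^1(\{|x|\le 2\})$, with $\|h\|_{C^1}+[h]_q$ arbitrarily small, that have the following property.*

*Let $B\subset B_1$ be any ball meeting $\Omega_-$, and let $\varphi$ be Hölder continuous on $\overline B$. Suppose that for some $C,k$ and all $\tau\ge C$,*
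$$\|e^{\tau\varphi}u\|_{L^2}\le C\tau^k\big(\|e^{\tau\varphi}f\|_{L^2}+\|e^{\tau\varphi}F\|_{L^2}\big)\tag{1.4}$$
*for all $u,f,F$ compactly supported in $B$ that satisfy (1.2). Then*
$$\max_{\overline B\cap\overline\Omega_-}\varphi=\max_{\partial B\cap\overline\Omega_-}\varphi .$$

Theorem 4 concerns Carleman estimates. I do not claim that the exponents in items 2 and 3 of Corollary 3 are optimal.

### Method and credits

The interface is never flattened. We apply an interior estimate for $A_-$ slightly beyond $\Sigma$ and treat the jump as an error. In a very thin layer this error is small, by Meyers' higher integrability theorem. Outside that layer it is absorbed by an interior estimate for $A_+$ with a much steeper weight.

Weights that steepen across the interface come from [2, 3]. The commutator method is Hörmander's [11], and the regularized distance follows Lieberman [12]. The proof of Theorem 4 combines corrugations in the spirit of Nash [13] with quasimodes of the kind used for necessary conditions in [3, 11].

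## 2. An interior estimate

Let $\Phi$ and $\mu>0$ be smooth real functions on an open set $U$, with $\Lambda=|\nabla\Phi|>0$. Put $\nu=\nabla\Phi/\Lambda$. Call $(\Phi,\mu)$ *$\epsilon$-admissible* if
$$|D^2\Phi-\mu\,\nu\otimes\nu|\le\epsilon\mu,\qquad\Lambda\le\epsilon\mu,\qquad\mu\le\epsilon\Lambda^2,\qquad|\nabla\mu|+|D^3\Phi|\le\epsilon\mu\Lambda.\tag{2.1}$$
For $\epsilon\le 1$ this implies $\Lambda\ge\epsilon^{-2}$, $\mu\ge\epsilon^{-3}$ and $|\nabla\Lambda|\le2\epsilon\Lambda^2$. For a real symmetric matrix $S$ we write $S[\zeta]=S\zeta\cdot\bar\zeta$.

**Lemma 5.** *There is $\epsilon=\epsilon(n,\lambda,M)>0$ with the following property. Let $\mathcal A$ satisfy (1.1), let $(\Phi,\mu)$ be $\epsilon$-admissible on $U$, and let $\operatorname{div}(\mathcal A\nabla u)=f+\operatorname{div}F$ with $u\in H^1$ and $f,F\in L^2$. Suppose some $\chi\in C_c^\infty(U;[0,1])$ equals $1$ near the supports of $u,f,F$ and satisfies $|\nabla\chi|^2+|D^2\chi|\le C_0\Lambda^2$. Then*
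$$\int\mu\big(\Lambda^2|u|^2+|\nabla u|^2\big)e^{2\Phi}\le C\int\big(|f|^2+\Lambda^2|F|^2\big)e^{2\Phi},\qquad C=C(n,\lambda,M,C_0).$$

*Proof.* All integrals, norms and inner products in this proof use the measure $e^{2\Phi}dz$. First let $u\in C_c^\infty(U)$. The matrix $b=(\mathcal A+\mathcal A^T)/2$ also satisfies (1.1). Put $Qu=b^{jk}\partial_j\partial_ku$ and
$$N^2=\int\mu\big(\Lambda^{-2}|D^2u|^2+|\nabla u|^2+\Lambda^2|u|^2\big),\qquad I^2=\int\mu\,|\nu\cdot b\nabla u|^2 .$$

*Step 1: energy estimates.* The divergence of $\mu|u|^2e^{2\Phi}\nabla\Phi$ has Lebesgue integral zero. By (2.1) this gives
$$\int\mu\Lambda^2|u|^2\le C\int\mu|\nabla u|^2.$$
Integrating $\int\mu\bar u\,Qu$ by parts once and taking real parts gives
$$\lambda\int\mu|\nabla u|^2\le\|Qu\|N+2IN+C\epsilon N^2 .$$
The function $w=\mu\Lambda^{-2}e^{2\Phi}$ satisfies $|\nabla w|\le C\Lambda w$. Integrate $\int\mu\Lambda^{-2}Qu\,\Delta\bar u$ by parts twice, to produce the term $b^{jk}u_{kl}\bar u_{jl}$. This gives
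$$\int\mu\Lambda^{-2}|D^2u|^2\le C\|Qu\|^2+C\int\mu|\nabla u|^2 .$$
For small $\epsilon$, the three inequalities yield
$$N^2\le C(\|Qu\|^2+I^2).\tag{2.2}$$

*Step 2: the commutator.* The adjoint of $\partial_j$ is $-\delta_j$, where $\delta_j=\partial_j+2\Phi_j$, and $[\partial_j,\delta_l]=2\Phi_{jl}$. Hence, for Lipschitz $c$,
$$\langle c\,\partial_jv,\partial_lg\rangle=\langle c\,\delta_lv,\delta_jg\rangle+2\langle c\,\Phi_{jl}v,g\rangle+\langle c_j\delta_lv-c_l\partial_jv,g\rangle.\tag{2.3}$$
Take $c=b^{jk}\overline{b^{lm}}$, and write $\equiv$ for equality up to $O(\epsilon N^2)$. If $v,g$ are among the functions $\partial_iu$, $\delta_iu$, the last term of (2.3) is $\equiv0$, because $\Lambda\le\epsilon\mu$. Thus
$$\langle c\,\partial_j\partial_ku,\partial_l\partial_mu\rangle\equiv\langle c\,\delta_l\partial_ku,\delta_j\partial_mu\rangle+2\langle c\,\Phi_{jl}u_k,u_m\rangle,$$
$$\langle c\,\partial_k\delta_lu,\partial_m\delta_ju\rangle\equiv\langle c\,\delta_m\delta_lu,\delta_k\delta_ju\rangle+2\langle c\,\Phi_{km}\delta_lu,\delta_ju\rangle .$$
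Next use $\partial_k\delta_lu=\delta_l\partial_ku+2\Phi_{kl}u$ and integrate the two cross terms by parts. The remainders are bounded by
$$C\int\big(\mu^2|u|^2+(\mu+|D^3\Phi|)|u||\nabla u|\big)\le C\epsilon N^2,$$
so
$$\langle c\,\delta_l\partial_ku,\delta_j\partial_mu\rangle\equiv\langle c\,\partial_k\delta_lu,\partial_m\delta_ju\rangle+2\langle c\,\Phi_{kl}u_j,u_m\rangle+2\langle c\,\Phi_{jm}u_k,u_l\rangle .$$
Combining the three relations and summing over the indices gives
$$\|Qu\|^2\equiv\|\bar b^{jk}\delta_j\delta_ku\|^2+6\int D^2\Phi[b\nabla u]+2\int D^2\Phi[\bar b\,\delta u].$$
By the first condition in (2.1), $6I^2\le\|Qu\|^2+C\epsilon N^2$. With (2.2) this gives $N\le C\|Qu\|$.

Since $\mu\ge\epsilon^{-3}$, we may replace $Qu$ by $\operatorname{div}(\mathcal A\nabla u)$. Interior $H^2$ regularity and density now prove the lemma for $F=0$.

*Step 3: the source $F$.* Choose an open set $U_1$ with $\operatorname{supp}\chi\subset U_1\Subset U$. By Lax–Milgram, solve
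$$\operatorname{div}(\mathcal A\nabla v)-\kappa\Lambda^2v=\operatorname{div}F,\qquad v\in H^1_0(U_1).$$
Test with $\Lambda^2e^{2\Phi}\bar v$. For $\kappa=\kappa(n,\lambda)$ large this gives
$$\int\Lambda^2(|\nabla v|^2+\Lambda^2|v|^2)\le C\int\Lambda^2|F|^2.$$
Moreover $|\operatorname{div}(\mathcal A\nabla(u-\chi v))|\le|f|+C(\Lambda^2|v|+\Lambda|\nabla v|)$. Apply the case $F=0$ to $u-\chi v$, and use $\mu\le\Lambda^2$ to estimate $\chi v$. ∎

From now on, "admissible" refers to this $\epsilon$.

## 3. Proof of Theorems 1 and 2

For Theorem 1 put $r=1/(4\beta)$, $U=B_r$ and $U'=B_{2r}$. Then $\frac12\le\partial_y\psi\le\frac32$ on $U'$. For Theorem 2 let $U'$ be a bounded neighbourhood of $\overline U$ whose closure contains no critical point of $\psi_0$. There we again write $p=1+C_1L$, and constants may depend on $L$, $U'$ and $\sup_{U'}\rho$.

### 3.1. The regularized distance

Let $m=m_h$ in Theorem 1(a), and $m(t)=L/t$ otherwise. In all cases
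$$m\le L/t,\qquad|m'|\le2m/t,\qquad G''=C_1mG',\qquad|G'''|\le(2+C_1L)G''/t.\tag{3.1}$$
Since $t\omega_h(t)$ is nondecreasing, $m_h(t)\ge\omega_h(t)/(12t)$ for $t\le1$.

Mollification reproduces affine functions. Subtracting an affine approximation of $h$ therefore gives $|D^k_{x,t}H|\le Cm(t)t^{2-k}$ for $k=2,3$, at all points used below. Implicit differentiation gives, on $U'\cap\Omega_+$,
$$|\nabla\rho|\asymp1,\qquad|D^2\rho|\le Cm(\rho),\qquad|D^3\rho|\le Cm(\rho)/\rho.\tag{3.2}$$
If $L\le\frac12$, then also $\nabla\rho=e_n+O(L)$.

### 3.2. Two admissible weights

**The lower weight.** For Theorem 2 take $\Phi_-=\tau\psi$ and $\mu_-=\tau\beta^2\psi|\nabla\psi_0|^2$. This pair is admissible on $U'$ if first $\beta$ and then $\tau$ is large.

For Theorem 1 let $s=y-H(x,1/\tau)$. Then $|s-(y-h)|\le L/\tau$, $\nabla s=e_n+O(L)$, and $|D^ks|\le CL\tau^{k-1}$ for $k=2,3$. On $U'\cap\{y-h<10/\tau\}$ put
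$$\Phi_-=\tau\psi+e^{\theta\tau s},\qquad\mu_-=\tau\beta+\theta^2\tau^2e^{\theta\tau s},$$
with $\theta$ small. There $0\le\Phi_--\tau\psi\le2$, $\Lambda\asymp\tau$ and $\nu=e_n+O(L+1/\beta)$. Direct differentiation gives (2.1) with $\epsilon$ replaced by
$$C\big(\theta+L/\theta+1/\beta+\beta/\tau\big).$$
Fix $\theta=\theta(n,\lambda,M)$ small. The pair is then admissible when $L_0$, $1/\beta$ and $\beta/\tau$ are small.

**The upper weight.** Define
$$d=\delta/\tau\ \ \text{(Theorem 1)},\qquad d=\tfrac13\tau^{-\gamma}\ \ \text{(Theorem 2)},\qquad\Gamma=d\,G'(d/2),$$
where $\delta\le\frac13$ and $\gamma>1$ are fixed later. In Theorem 1, $\Gamma$ is as large as we wish if $K$ is large in terms of $\delta$. In Theorem 2, $\Gamma$ is a positive constant times $\tau$. For $t\ge d/2$, convexity gives
$$G'(t)\ge\Gamma/d\ge\Gamma\tau,\qquad tG'(t)\ge\Gamma/2.\tag{3.3}$$
Let $\tilde G(t)=G(t)+e^{-\tau t}$. On $U'\cap\{\rho>d/2\}$ put
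$$\Phi_+=\tau\psi+\tilde G(\rho),\qquad\mu_+=\tau\beta+\tilde G''(\rho)|\nabla\rho|^2 .$$
By (3.3), $\Lambda\asymp G'(\rho)$ and $\nu=\nabla\rho/|\nabla\rho|+O(1/\Gamma)$. We check the four conditions in (2.1).

For the first, write
$$D^2\Phi_+-\mu_+\nu\otimes\nu=\tau(D^2\psi-\beta\nu\otimes\nu)+\tilde G''\big(\nabla\rho\otimes\nabla\rho-|\nabla\rho|^2\nu\otimes\nu\big)+\tilde G'D^2\rho .$$
The last term is at most $CmG'\le C\mu_+/C_1$, and we fix $C_1$ large. The middle term is $O(\mu_+/\Gamma)$. In Theorem 1 the first term is $O(1/\beta+L)\mu_+$. In Theorem 2 it is $O(\tau)=O(\mu_+/\Gamma)$, because $G''=(p-1)G'/\rho$.

For the second condition, $\Lambda/\mu_+\le CKe^{C_1[h]_1}/\beta$ in Theorem 1(a). In the other cases $\Lambda/\mu_+\le C\sup_{U'}\rho/(C_1L)$. In Theorem 1 these bounds are small for large $\beta$, since $\rho\le C/\beta$. In Theorem 2 the bound is small for large $C_1$.

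For the last two conditions, (3.1)–(3.3) give
$$\frac{\mu_+}{\Lambda^2}+\frac{|\nabla\mu_+|+|D^3\Phi_+|}{\mu_+\Lambda}\le C\Big(\frac1\Gamma+\frac\beta\tau\Big).$$
Thus $(\Phi_+,\mu_+)$ is admissible.

### 3.3. Gluing

Put $\Phi^*=\tau\psi+(G(\rho)-G(3d))_+$. In Theorem 2, $\Phi^*=\Phi$. In Theorem 1, $\Phi-\Phi^*$ is bounded independently of $\tau$ and $\beta$. So it suffices to prove the estimates with $\Phi^*$. Define
$$e(u)=\tau^2|u|^2+|\nabla u|^2,\qquad E(Y)=\int_Ye(u)e^{2\tau\psi},\qquad D=\int\big(|f|^2+(\tau+G'(\rho))^2|F|^2\big)e^{2\Phi^*},$$
$$T=\{0<\rho<3d\},\qquad S=\{|y-h|<C_2/\tau\}.$$
Choose $C_2\ge1$ so that $S$ contains the double of every cube of side $1/\tau$ that meets $\{0<\rho\le2/\tau\}$. Let $\mu_*=\tau^2$ in Theorem 1 and $\mu_*=\tau$ in Theorem 2.

Wherever they are defined, $\mu_\pm\ge c\tau$. On $S$ we also have $\mu_-\ge c\mu_*$ and $\mu_+\ge c\tau^2$. In Theorem 1, the constants $C$ in (3.4)–(3.7) below depend only on $n,\lambda,M$. In particular, they are independent of $\delta$, $K$ and $\beta$.

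**Lower side.** Let $\chi_-$ be a cutoff equal to $1$ for $\rho\le1/\tau$ and to $0$ for $\rho\ge2/\tau$, with $|\nabla\chi_-|\le C\tau$. Then $v=\chi_-u$ solves
$$\operatorname{div}(A_-\nabla v)=\chi_-f+(A\nabla u-F)\cdot\nabla\chi_-+\operatorname{div}\big(\chi_-F+uA\nabla\chi_-+(A_--A)\nabla v\big).$$
Apply Lemma 5 with $\Phi_-$. The auxiliary cutoff exists because the supports stay at distance at least $c/\tau$ from the boundary of the domain of $\Phi_-$. We obtain
$$\tau E(\{\rho\le1/\tau\})+\mu_*E(S\cap\{\rho\le1/\tau\})\le CD+C\tau^2E(\{0<\rho\le2/\tau\}).\tag{3.4}$$

**Upper side.** Let $\chi_+$ be a fixed smooth function of $\rho/d$, equal to $0$ for $\rho\le d$ and to $1$ for $\rho\ge2d$. Apply Lemma 5 to $\chi_+u$, with the matrix $A_+$ and the weight $\Phi_+-G(3d)$. The auxiliary cutoff exists because $\Lambda\ge c/d$.

This weight is at most $\Phi^*+1$ everywhere and at least $\Phi^*$ for $\rho\ge3d$. For $\rho\le2d$ it is at most $\tau\psi+1-\Gamma$. The commutator terms involving $u$ are supported in $\{d\le\rho\le2d\}$, and their squares are at most $C(\tau d)^{-4}\tau^2e(u)$. Also $|F\cdot\nabla\chi_+|\le CG'(\rho)|F|$. Hence
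$$\int_{\rho\ge3d}(\tau+\tau^2\mathbf 1_S)\,e(u)e^{2\Phi^*}\le CD+C(\tau d)^{-4}e^{-2\Gamma}\tau^2E(T)\le CD+\tau^2E(T).\tag{3.5}$$
The last inequality holds for large $K$ in Theorem 1, and for large $\tau$ in Theorem 2.

Since $\Phi^*\ge\tau\psi$, estimates (3.4) and (3.5) give
$$\int(\tau+\mu_*\mathbf 1_S)\,e(u)e^{2\Phi^*}\le CD+C\tau^2E(T).\tag{3.6}$$

**The thin layer.** We use Meyers' theorem [9]; see [10, Ch. V] for systems, which covers complex coefficients. It gives $q_0=q_0(n,\lambda)>2$ such that, if $A$ is measurable, satisfies the first two conditions of (1.1), and $\operatorname{div}(A\nabla v)=0$ in a cube $2Q$, then
$$\Big(\frac1{|Q|}\int_Q|\nabla v|^{q_0}\Big)^{2/q_0}\le\frac C{|Q|}\int_{2Q}|\nabla v|^2 .$$
Decrease $q_0$ so that $H^1\subset L^{q_0}$, and put $\sigma=1-2/q_0$.

Let $Q$ be a cube of a grid of side $1/\tau$ that meets $T\cap U$. On $2Q$ write $u=v+w$, where $w\in H_0^1(2Q)$ solves $Pw=f+\operatorname{div}F$. Then
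$$\int_{2Q}e(w)\le C\int_{2Q}(\tau^{-2}|f|^2+|F|^2).$$
We have $|T\cap Q|\le C\tau d\,|Q|$. The inequalities of Hölder, Meyers and Sobolev therefore give
$$\int_{T\cap Q}e(v)\le C(\tau d)^\sigma\int_{2Q}e(v).$$
The function $\tau\psi$ has bounded oscillation on $2Q$. Summing over $Q$,
$$\tau^2E(T)\le CD+C(\tau d)^\sigma\tau^2E(S).\tag{3.7}$$

Insert (3.7) in (3.6). The term with $E(S)$ is absorbed provided $(\tau d)^\sigma\tau^2/\mu_*$ is small.

In Theorem 1 this quantity is $\delta^\sigma$. We choose $\delta$, then $K$, then $\beta_0$, and finally $\tau\ge C\beta$. In Theorem 2 we take $\gamma=1+2/\sigma$, and the quantity is at most $1/\tau$. Both theorems follow. ∎

## 4. The flat case contains the estimates of [1] and [5]

Let $h=0$. Then $m_h=0$, and the weight in Theorem 1(a) is $\tau\varphi$ with $\varphi=\psi+Ky_+$. For $\beta=1/(4\delta)$, the function $\varphi/\delta$ is the weight $\phi_\delta$ of [1], with $\alpha_-=1$, $\alpha_+=1+K$ and convexity parameter $\frac14$. Fix a small $\delta$.

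Let $u$ be piecewise smooth and supported in $B_{3\delta/4}$. Let $h_0$ and $h_1$ be the jumps of $u$ and of its conormal derivative. Write $\|g\|_s^2=\int(\tau^2+|\xi|^2)^s|\hat g|^2d\xi$. The right side of the estimate in [1] is equivalent to
$$\mathcal R=\sum_\pm\|e^{\tau\varphi}\operatorname{div}(A_\pm\nabla u_\pm)\|^2_{L^2(\Omega_\pm)}+\|e^{\tau\varphi}h_0\|^2_{3/2}+\|e^{\tau\varphi}h_1\|^2_{1/2}.$$

Bounded Lipschitz functions are multipliers for $\|\cdot\|_{1/2}$, uniformly in $\tau\ge1$. The inverse trace theorem at scale $1/\tau$, applied to $e^{\tau\varphi}w$, therefore gives a function $w$ supported in $\overline\Omega_+\cap B_\delta$ with the same two jumps and
$$\sum_{k\le2}\tau^{4-2k}\|e^{\tau\varphi}D^kw\|_{L^2(\Omega_+)}^2\le C\mathcal R.$$
Then $v=u-w$ lies in $H^1$ and $\|e^{\tau\varphi}Pv\|_{L^2}^2\le C\mathcal R$. Apply (1.3) to $v$.

On cubes $Q$ of side $1/(4\tau)$, tangential difference quotients and the equation give the standard bound
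$$\sum_\pm\int_{Q\cap\Omega_\pm}|D^2v|^2\le C\int_{2Q}\big(|Pv|^2+\tau^2|\nabla v|^2\big).$$
Multiply by the weight. Sum with the factor $1/\tau$ over all cubes, and with the factor $1$ over the cubes adjacent to $\Sigma$. The second sum is controlled by the indicator term in (1.3). Adding $w$ back,
$$\sum_\pm\sum_{k\le2}\int_{\Omega_\pm}\big(\tau^{3-2k}+\tau^{4-2k}\mathbf 1_{\{|y|<1/(4\tau)\}}\big)|D^ku_\pm|^2e^{2\tau\varphi}\le C\mathcal R .$$
The trace theorem in the two strips now bounds $\|e^{\tau\varphi}u_\pm\|_{3/2}^2+\|\partial_y(e^{\tau\varphi}u_\pm)\|_{1/2}^2$ by $C\mathcal R$.

These are all the terms in [1, Theorem 2.1]. So for each fixed small $\delta$, that estimate holds for all coefficients satisfying (1.1).

## 5. Proof of Corollary 3

After shrinking $B$ and possibly reflecting, assume $B\subset\Omega_+$. Caccioppoli's inequality gives $\|u\|_{H^1(Z_{7/4})}\le C$.

**Propagation on one side.** Lemma 5, with $\Phi=\tau e^{-\beta|z|}$ on an annulus, gives the usual three-ball inequality on each side of $\Sigma$. By scaling, it is uniform over small balls.

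A point of $Z_{7/4}\cap\Omega_+$ at distance at least $t$ from $\Sigma$ is joined to $B$ by a chain of $O(1+|\log t|)$ such balls: first move vertically away from $\Sigma$. The standard iteration along the chain (see [8]) gives $\kappa>0$ such that, for $0<t<1$,
$$\|u\|_{H^1(Z_{7/4}\cap\Omega_+\cap\{\operatorname{dist}(\cdot,\Sigma)>t\})}\le Ct^{-C}\exp(-ct^\kappa|\log\varepsilon|).\tag{5.1}$$

**The geometry.** We cover $\Sigma\cap\overline Z_1$ by finitely many open sets $O$. Each comes with a phase $\psi$ from Theorem 1 or 2, and with a cutoff $\chi$ supported in $Z_{7/4}$ where that theorem applies. We arrange that $\chi=1$ on $O$ and, for some $c>0$,
$$\inf_O\psi\ge4c+\sup_{\operatorname{supp}\nabla\chi\cap\overline\Omega_-}\psi .\tag{5.2}$$

In case 3, use Theorem 2 with $\psi_0=y-\tilde h(x)-|x|^2$, where $\tilde h$ is smooth and $|\tilde h-h|\le\frac1{10}$. Take $\chi=1$ on $Z_{3/2}$, and let $O$ be a thin neighbourhood of $\Sigma\cap\overline Z_1$.

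In cases 1 and 2, translate a given point of $\Sigma\cap\overline Z_1$ to $0$, shear so that $\nabla h(0)=0$, and magnify. The constants in (1.1) stay bounded, and so does $[h]_1$ in case 1. We may therefore fix $L\le L_0$, $\beta$ and $r$ before choosing the magnification.

The magnification makes $\|h\|_{C^1(|x|<2)}$ arbitrarily small. Extend $h$ outside this ball with the same Lipschitz constant. On $B_r\cap\{y\le0\}$ we have $\psi\le-|z|^2/2$. By continuity, for large magnification, $\psi$ has a negative upper bound on the part in $\overline\Omega_-$ of any fixed annulus about $0$ in $B_r$. This gives (5.2) for a small neighbourhood $O$ of $0$.

**Crossing.** We have
$$P(\chi u)=\chi Pu+A\nabla u\cdot\nabla\chi+\operatorname{div}(uA\nabla\chi).$$
Apply the Carleman estimate to $\chi u$ and absorb the lower-order terms. Put
$$(b,b')=(1,0),\qquad(p,\,1-1/p),\qquad(1+\gamma p,\,\gamma)$$
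in cases 1, 2 and 3 respectively, and let $t_\tau=c'\tau^{-b'}$ with $c'$ small. Then $\tau\psi\le\Phi\le C\tau^b$. By (5.2), $\Phi\le\tau(\inf_O\psi-2c)$ on $\operatorname{supp}\nabla\chi\cap\{\rho\le t_\tau\}$. Using (5.1) where $\rho>t_\tau$, we get for large $\tau$
$$\|u\|_{L^2(O)}\le Ce^{-c\tau}+C\exp\big(C\tau^b-c''\tau^{-\kappa b'}|\log\varepsilon|\big).$$

Choose $\tau^{b+\kappa b'}$ to be a small multiple of $|\log\varepsilon|$. (If this $\tau$ is not large, the claim is trivial.) This gives the bound on $O$ with $\vartheta=1/(b+\kappa b')$.

In case 1, $\vartheta=1$. In case 2, $L$ is arbitrarily small and $\kappa$ does not depend on this choice, so $\vartheta$ is arbitrarily close to $1$. The interior three-ball inequality extends the bound from the sets $O$ to the rest of $Z_1$. ∎

## 6. Proof of Theorem 4

Here $A_\pm=\operatorname{diag}(1,\dots,1,\kappa_\pm^{-2})$, with $\kappa_-=1$ and $\kappa_+=10$. We work in $\mathcal K=\{|x|\le2,\ |y|\le2\}$. A small constant $\delta_0=\delta_0(n)$ is fixed in the course of the proof. Let $h_0$ be a polynomial with $\|h_0\|_{C^1}<\delta_0$.

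The plan is to perturb $h_0$ and construct a function $V$ that is almost zero below the interface and very large above it. At every point there will be a localized approximate solution of size $e^{-\tau V}$. This prevents $\varphi-V$ from having an interior maximum.

### 6.1. Configurations

Call a real function $V$ *$A$-concave* at a point if there is $\zeta\in\mathbb C^n$ with
$$\operatorname{Re}\zeta=\nabla V\ne0,\qquad A\zeta\cdot\zeta=0,\qquad D^2V[A\zeta]<0 .$$
The first two conditions say that $\operatorname{Im}\zeta$ is $A$-orthogonal to $\nabla V$ and has the same $A$-length. So $A$-concavity is an open condition on $(\nabla V,D^2V)$.

A *configuration* consists of a smooth $h$ with $|h|<1$ and functions $V_\pm\in C^\infty(\mathcal K)$ such that:

- $V_+=V_-$ on $\Sigma$;
- $V_\pm$ is $A_\pm$-concave on $\mathcal K\cap\overline\Omega_\pm$;
- $\alpha_\pm(x):=\partial_yV_\pm(x,h(x))>0$.

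Put $V=V_\pm$ on $\overline\Omega_\pm$. On $\Sigma$ define the following functions of $x$:
$$R=\alpha_+/\alpha_-,\qquad p_\pm=\nabla_xV_\pm/\alpha_\pm+\nabla h_0,\qquad T=|p_+|^2+|p_-|^2 .$$
The configuration is *controlled* if $R\ge2$ and $T\le\delta_0^2$. In that case, differentiating $V_+=V_-$ along $\Sigma$ gives
$$|\nabla h-\nabla h_0|=\frac{|Rp_+-p_-|}{R-1}\le3\sqrt T.\tag{6.1}$$
In particular, $\nabla h=O(\delta_0)$ and $\nabla V_\pm=\alpha_\pm(e_n+O(\delta_0))$ on $\Sigma$.

### 6.2. One corrugation

On the half-cylinder $(s,t)\in(\mathbb R/2\pi\mathbb Z)\times(0,\infty)$, let $Z$ be the bounded solution of $\Delta Z=g$ with $Z(s,0)=0$. Here $g\ge0$ is nonzero, smooth, and compactly supported in $\{\cos s<0,\ t>2\}$.

By Hopf's lemma, $Z_t(s,0)\le-c_0<0$. By Fourier series, all derivatives of $Z$ of positive order are $O(e^{-t})$. Extend $Z$ oddly in $t$ and put
$$W_+=e^{-t}\cos s+Z\quad(t\ge-1),\qquad W_-=-e^{t}\cos s\quad(t\le1).$$
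Take $g$ so small that $\partial_t^2W_+<0$ on $\operatorname{supp}g$. At every point, either $\partial_t^2W_\pm\le0$ or $\Delta W_\pm=0$. Since $\kappa_\pm\ge1$, it follows that
$$\min\big(\partial_t^2W_\pm,\ \partial_t^2W_\pm+\kappa_\pm^2\partial_s^2W_\pm\big)\le0.\tag{6.2}$$
Set $\eta=2^{-n}c_0$.

**Lemma 6.** *Take a controlled configuration, a smooth function $a(x)\in[0,1]$, and a unit vector $e(x)\in\mathbb R^{n-1}$ that is locally constant near $\operatorname{supp}a$. Let $0<\theta\le\delta_0$. For all sufficiently small $\varepsilon$ there is a new configuration, marked by tildes, with $\tilde V\to V$ uniformly as $\varepsilon\to0$ and*
$$|\tilde h-h|\le C\theta\varepsilon,\qquad|D^2(\tilde h-h)|\le C\theta/\varepsilon,\tag{6.3}$$
$$-C\theta\le\log(\tilde R/R)\le\theta(\eta-c_0a)+C\theta^2,\qquad\tilde R\ge R\ \text{ where }a=0,\tag{6.4}$$
$$|\tilde p_\pm-p_\pm|\le C\theta,\qquad\tilde T\le(1+C\theta)T+C\theta^2+2\theta a\,|e\cdot(p_+-p_-)|.\tag{6.5}$$
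*The constant $C$ depends only on $n$.*

*Proof.* Constants in $O(\cdot)$ depend only on $n$. Constants in $O_*(\cdot)$ may depend on all the data except $\varepsilon$. Put
$$Y_\pm(x,s,t)=a(x)W_\pm(s,t)-\eta e^{\mp t/2}\qquad(\pm t\ge-1),$$
extended smoothly and boundedly in $t$. Define
$$\tilde V_\pm=V_\pm+\varepsilon\theta\,\alpha_\pm(x)\,Y_\pm\Big(x,\ \frac{e\cdot x}\varepsilon,\ \frac{y-h(x)}\varepsilon\Big).$$

*The new interface.* With $y=h(x)+\varepsilon t$, the equation $\tilde V_+=\tilde V_-$ reads
$$t+O_*(\varepsilon t^2)+\theta\,\frac{RY_+-Y_-}{R-1}=0 .$$
Treat $s$ as an independent variable. Since $R\ge2$, the implicit function theorem gives a solution $t_\varepsilon(x,s)$, smooth up to $\varepsilon=0$, with
$$|t_\varepsilon|+|\partial_st_\varepsilon|+|\partial_s^2t_\varepsilon|\le C\theta.$$
Then $\tilde h=h+\varepsilon t_\varepsilon(x,e\cdot x/\varepsilon)$ satisfies (6.3) for small $\varepsilon$.

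*The new slopes.* Let $N=(-\nabla h,1)$, and identify $e$ with $(e,0)$. For small $\varepsilon$, at the point $(x,\tilde h(x))$,
$$\nabla\tilde V_\pm=\nabla V_\pm(x,h(x))+\theta\alpha_\pm\big(\partial_sY_\pm\,e+\partial_tY_\pm\,N\big)\big|_{t=0}+O(\theta^2)\alpha_\pm .$$
At $t=0$ we have $\partial_tY_+-\partial_tY_-=aZ_t+\eta$ and $\partial_sY_\pm=\mp a\sin s$. Using (6.1), we get
$$\log(\tilde R/R)=\theta(aZ_t+\eta)+O(\theta^2),\qquad\tilde p_\pm=p_\pm\mp\theta a\sin s\;e+O(\theta\sqrt T+\theta^2).$$
These give (6.4) and (6.5).

*Concavity where $|t|\le\frac32\log(1/\varepsilon)$.* This zone shrinks to $\Sigma$ as $\varepsilon\to0$, so $\nabla\tilde V_\pm=\alpha_\pm(e_n+O(\delta_0))$ in it. For each horizontal unit vector $e'$ there is therefore a $\zeta$ with $\operatorname{Re}\zeta=\nabla\tilde V_\pm$ and $A_\pm\zeta\cdot\zeta=0$, for which $A_\pm\zeta$ is a positive multiple of a vector
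$$v=e_n+i\kappa_\pm e'+O(\delta_0).$$
For this vector,
$$D^2\tilde V_\pm[v]=\frac{\theta\alpha_\pm}\varepsilon\Big(a\big(\partial_t^2W_\pm+\kappa_\pm^2(e\cdot e')^2\partial_s^2W_\pm\big)-\big(\tfrac\eta4+O(\delta_0)\big)e^{\mp t/2}\Big)+O_*(1).$$
Since $n\ge3$, both choices $e'=e$ and $e'\perp e$ are available. By (6.2), one of them makes the term containing $a$ nonpositive. Take $\delta_0$ small compared with $\eta$. Since $e^{\mp t/2}/\varepsilon\ge\varepsilon^{-1/4}$, the whole expression is negative for small $\varepsilon$.

*Concavity where $\pm t>\frac32\log(1/\varepsilon)$.* Here the gradient changes by $O_*(\varepsilon^{3/4})$. The Hessian changes by a negative multiple of $N\otimes N$ plus $O_*(\varepsilon^{1/2})$. The concavity of $V_\pm$ is uniform on the compact set $\mathcal K\cap\overline\Omega_\pm$, so it persists. ∎

### 6.3. Reducing the ratio of the slopes

**Lemma 7.** *Take a configuration with $h=h_0$, $T=0$ and $R\ge2$. There is a real-analytic configuration with $R\le6$ and $|\nabla h|+|p_\pm|=O(\delta_0)$ for which $\|h-h_0\|_{C^1}+[h-h_0]_q$ and the uniform change in $V$ are arbitrarily small.*

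*Proof.* Fix a small $\theta$. We proceed in stages.

At the start of a stage, choose a grid of cubes in $x$ so fine that $p_\pm$ and $\log R$ oscillate by at most $\theta$ on each cube enlarged by the factor $\frac32$. Call a cube *active* if $R>4$ somewhere on it. For each active cube choose $e$ orthogonal to the value of $p_+-p_-$ at one of its points. This is possible because $n-1\ge2$.

Split the cubes by parity into $2^{n-1}$ classes, so that the enlarged cubes in one class are disjoint. Apply Lemma 6 once for each class. Take $a=1$ on the active cubes of the class, with $a$ supported in their enlargements.

During the stage, $p_\pm$ and $\log R$ change by $O(\theta)$. Hence $|e\cdot(p_+-p_-)|\le C\theta$ on $\operatorname{supp}a$, and each step gives
$$\tilde T\le(1+C\theta)T+C\theta^2.\tag{6.6}$$
The bound $R\ge2$ persists. Indeed, $R\ge4e^{-C\theta}$ on enlarged active cubes, and $R$ does not decrease elsewhere.

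By (6.4) and the choice of $\eta$, the stage lowers $\log R$ by at least $c_0\theta/3$ on active cubes. On the other cubes it ends with $R\le5$. So $R\le5$ everywhere after $J\le C'/\theta$ steps in total. Here and below, $C'$ depends on the initial value of $\max R$ but not on $\theta$.

By (6.6), throughout the process
$$T\le CJ\theta^2e^{CJ\theta}\le C'\theta.$$
For small $\theta$, induction shows that every configuration is controlled. By (6.1), $|\nabla h-\nabla h_0|\le C'\sqrt\theta$.

Choose the successive scales with $\varepsilon_{i+1}\le\varepsilon_i/2$, and so small that $h$ and $V$ change uniformly as little as we wish. By (6.3),
$$\omega_{h-h_0}(t)\le C\theta\sum_{i\le J}\min(t/\varepsilon_i,\ \varepsilon_i/t).$$
The sum is bounded by an absolute constant, and its integral against $dt/t$ is at most $2J$. Therefore
$$[h-h_0]_q^q\le C\theta^qJ\le C'\theta^{q-1},$$
which tends to $0$ with $\theta$ because $q>1$.

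Finally, approximate $V_\pm$ by polynomials in $C^3(\mathcal K)$. The nearby branch of $\{V_+=V_-\}$ is an analytic graph, $C^2$-close to $h$. Concavity persists by openness and compactness. ∎

### 6.4. Quasimodes

**Lemma 8.** *Take a configuration produced by Lemma 7, an interior point $z_0$ of $\mathcal K$, and $k\in\mathbb N$. For large $\tau$ there are $u,f,F$ satisfying (1.2), supported in any prescribed neighbourhood of $z_0$, such that*
$$|f|+|F|\le C\tau^{2-k}e^{-\tau V}.$$
*Moreover $|u|\ge ce^{-\tau V(z_0)}$ on $B_{1/\tau}(z_0)$ if $z_0\notin\Sigma$, and on $B_{1/\tau}(z_0)\cap\Omega_+$ if $z_0\in\Sigma$.*

*Proof.* We use sums $e^{-\tau S}\sum_{l=0}^k\tau^{-l}a_l$, where $a_{-1}=0$ and
$$A\nabla S\cdot\nabla S=0,\qquad2A\nabla S\cdot\nabla a_l+(PS)a_l=Pa_{l-1}.$$
Applying $P$ to such a sum gives $\tau^{-k}e^{-\tau S}Pa_k$. The Cauchy–Kovalevskaya theorem solves these equations locally, with analytic data on any analytic hypersurface whose normal has nonzero product with $A\nabla S$.

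*Case $z_0\notin\Sigma$.* A linear change of variables makes $A=I$. Concavity gives $\zeta=|\nabla V|(\nu+ie)$, with $\nu,e$ orthonormal and $V_{\nu\nu}+V_{ee}=-2c<0$ at $z_0$.

Put $X=D^2V(z_0)+cI$. Since $X\nu\cdot\nu=-Xe\cdot e$, there is a real symmetric matrix $Y$ with $Ye=X\nu$ and $Y\nu=-Xe$. Equivalently, $(X+iY)\zeta=0$.

The 2-jet $(V(z_0),\zeta,X+iY)$ is thus compatible with the eikonal equation. Prescribing the corresponding quadratic polynomial on $z_0+\nu^\perp$ gives a solution $S$ with this 2-jet. Near $z_0$ it satisfies $\operatorname{Re}S\ge V+\frac c3|z-z_0|^2$. Take $a_0(z_0)=1$.

*Case $z_0=(x_0,h(x_0))$.* Let $\alpha=\alpha_-(x_0)$. On $\Sigma$ prescribe
$$S_0=V+\tfrac34i\alpha x_1+|x-x_0|^2 .$$
Let $S_1,S_2$ be the two phases for $A_-$ with these data, and let $S_3$ be a phase for $A_+$.

If $\nabla h$ and $\nabla_xV_-$ vanished at $z_0$, the eikonal equations would give $\partial_yS_{1,2}=\pm\frac34\alpha$, and we would choose $\partial_yS_3=\frac{15}2\alpha$. For small $\delta_0$ the roots stay simple, and at $z_0$
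$$\operatorname{Re}\partial_yS_{1,2}<\alpha=\partial_yV_-,\qquad\operatorname{Re}\partial_yS_3>6\alpha\ge\partial_yV_+ .$$
Hence each phase satisfies $\operatorname{Re}S_i\ge V+|x-x_0|^2+c|y-h(x)|$ on its own side, near $z_0$.

On $\Omega_+$ use the sum with phase $S_3$, with $a_0=1$ and $a_l=0$ for $l\ge1$ on $\Sigma$. On $\Omega_-$ add the two sums with phases $S_1$ and $S_2$.

At each order, continuity of $u$ and of $A\nabla u\cdot N$ is a $2\times2$ linear system for the values on $\Sigma$ of the two lower amplitudes. Its determinant is $\pm N\cdot\nabla(S_1-S_2)\ne0$. Solving these systems successively leaves only a flux jump $\tau^{-k}e^{-\tau S_0}g_1(x)$, with $g_1$ analytic. Remove it by adding a term $\tau^{-k}(y-h)g_2(x)e^{-\tau S_3}$ on $\Omega_+$. This contributes $O(\tau^{2-k})e^{-\tau V}$ to $f$.

In both cases, multiply by a cutoff equal to $1$ near $z_0$. The resulting terms in $f$ and $F$ are $O(e^{-c\tau})e^{-\tau V}$. ∎

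### 6.5. Conclusion

Let $\mathcal X$ be the Banach space obtained as the closure of the polynomials on $\{|x|\le2\}$ in the norm $\|h\|_{C^1}+[h]_q$. It contains all smooth functions. Let $\mathcal U$ be its open ball of radius $\delta_0$.

For a ball $B\subset B_1$ with rational centre and radius, and an integer $j\ge1$, let $E_{B,j}$ be the set of $h\in\mathcal U$ for which there are $\varphi$ and $z_*\in\overline B\cap\overline\Omega_-$ such that:

- $\|\varphi\|_{C^{0,1/j}(\overline B)}\le j$;
- (1.4) holds with $C=k=j$;
- $\varphi(z)\le\varphi(z_*)-1/j$ for all $z\in\partial B$ with $y<h(x)+1/j$.

If $h\in\mathcal U$ violates the conclusion of Theorem 4, then shrinking the ball slightly shows that $h$ lies in some $E_{B,j}$. By Baire's theorem, it suffices to prove that each $E_{B,j}$ is closed in $\mathcal U$ and has empty interior.

*Closedness.* Let $h_i\to h$, with data $\varphi_i$ and $z_{*,i}$. Along a subsequence, $\varphi_i\to\varphi$ uniformly and $z_{*,i}\to z_*$. The first and third conditions pass to the limit. If $P_hu=f+\operatorname{div}F$, then
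$$P_{h_i}u=f+\operatorname{div}\big(F+(A_{h_i}-A_h)\nabla u\big),$$
and $(A_{h_i}-A_h)\nabla u\to0$ in $L^2$. So (1.4) passes to the limit for each fixed $\tau$.

*Empty interior.* Let $h_0\in\mathcal U$ be a polynomial, and put
$$V_\pm=k_\pm\big(1-e^{-b(y-h_0(x))}\big),\qquad k_\pm>0 .$$
For the vectors $\zeta$ in the definition of concavity, taking real parts gives $|A_\pm\zeta\cdot\nabla(y-h_0)|\ge c|\zeta|$. Hence $V_\pm$ is $A_\pm$-concave for large $b$. This is a configuration with $T=0$ and $R=k_+/k_-$.

Choose $k_-$ small and $k_+$ large, and apply Lemma 7. We obtain $h$, arbitrarily close to $h_0$ in $\mathcal X$, and a function $V$ on $\mathcal K$ with
$$V\ge-\tfrac1{4j}\ \text{ everywhere},\qquad V\le\tfrac1{4j}\ \text{ on }\overline\Omega_-,\qquad V\ge3j\ \text{ for }y\ge h+\tfrac1j .$$

Suppose that $h\in E_{B,j}$. These bounds give $(\varphi-V)(z_*)>\max_{\partial B}(\varphi-V)$. So $\varphi-V$ attains its maximum $\mathfrak m$ over $\overline B$ at an interior point $z_0$.

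Insert the function from Lemma 8 at $z_0$ into (1.4). On $B_{\tau^{-j}}(z_0)$ we have $\tau\varphi\ge\tau\varphi(z_0)-j$. Therefore, for all large $\tau$,
$$c\,\tau^{-nj/2}e^{\tau\mathfrak m}\le C\tau^{j+2-k}e^{\tau\mathfrak m}.$$
This is false when $k>j+2+nj/2$. Hence $h\notin E_{B,j}$. Since the polynomials are dense in $\mathcal X$, the set $E_{B,j}$ has empty interior. ∎
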